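\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{question}{Question}
\newtheorem*{convention}{Convention}
\newtheorem*{warning}{Warning}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \underline{#2}\par\smallskip}

\begin{document}
\title[The least number of separating invariants]{Abelian Groups, $p$-Groups and the Least Number of Separating Invariants}
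\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic $p\ge 0$. Let $G=P\times A\subset GL(V)$ be finite, where $P$ is a $p$-group and $A$ is abelian of order invertible in $F$. This covers all abelian groups and all $p$-groups. Dufresne and Jeffries asked for the least number $\gamma(V)$ of invariants that separate the orbits. We prove the following, where $c(G)$ counts the prime factors of the order of the Frattini quotient of $G$, with multiplicity.

\smallskip\noindent\textbf{Theorem A.} \emph{$\gamma(V)\le 2\dim V-1$, and this is best possible.}

\smallskip\noindent\textbf{Theorem B.} \emph{$\gamma(V)=2\dim V-\dim V^G-c(G)$ in each of these cases:
\begin{enumerate}
\item $G$ is cyclic of prime power order;
\item $G$ is elementary abelian of order invertible in $F$;
\item the regular representation is a direct summand of $V$.
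\end{enumerate}}
\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $F$ is an algebraically closed field of characteristic $p\ge0$, $V$ is a vector space of dimension $n\ge1$ over $F$, and $G\subset GL(V)$ is a non-trivial finite group. A subset of the invariant ring $F[V]^G$ is \emph{separating} if any two vectors on which all its members agree lie in the same orbit. See \cite{DK} for background. We write $\gamma(V)$ for the least size of a separating set. It is the least $N$ for which $V/G$ has an injective morphism to $F^N$.

The number of generators of $F[V]^G$ cannot be bounded in terms of $n$, but $\gamma(V)$ can.

\begin{theorem}\cite[Prop.~5.1.1]{D1}. $n\le\gamma(V)\le 2n+1$.
\end{theorem}

Dufresne \cite{D2} showed that $\gamma(V)=n$ forces $G$ to be generated by pseudo-reflections. This was later extended as follows; see \cite{Re} for non-linear actions.

\begin{theorem}\cite[Thm.~3.4]{DJ}. If $\gamma(V)\le n+k-1$, then every isotropy subgroup of $G$ is generated by elements that fix a subspace of codimension at most $k$.
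\end{theorem}

Dufresne and Jeffries single out the following as the main problem of their paper.

\begin{question}\cite[\S1]{DJ}. What is the value of $\gamma(V)$?
\end{question}

They answer it in a number of examples by writing down separating sets that meet their lower bound. Among these are the following.

\begin{theorem}\cite[Prop.~5.2.2]{D1}, \cite[\S5]{DJ}. We have $\gamma(V)=2n-\dim V^G-1$ if $G$ consists of scalars. The same holds if $|G|=p$ and $V$ is either indecomposable or a sum of $2$-dimensional indecomposable modules.
\end{theorem}

As far as we know, the question was open even for the regular representation of a cyclic group, that is, for vectors in $\mathbb{C}^m$ up to a cyclic shift. This case is of interest in signal processing \cite{CCC}. For regular representations of abelian groups, the least size of a separating set made of monomials is studied in \cite{SZZ}. It is in general much larger than $\gamma(V)$.

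We consider the groups
$$G=P\times A,\qquad P\text{ a $p$-group},\qquad A\text{ abelian of order invertible in }F,$$
with $P=1$ if $p=0$. Every finite abelian group has this form, in every characteristic, and so does every $p$-group. For a finite group $M$ let $\ell(M)$ be the number of prime factors of $|M|$, counted with multiplicity. Set $c(G):=\ell(G/\Phi(G))$, where $\Phi(G)$ is the Frattini subgroup. For a $p$-group, $c(G)$ is the least number of generators. For a cyclic group of order $m$, it is the number $\omega(m)$ of distinct primes dividing $m$.

Our main result answers the question in three families.

\begin{theoremb}
Let $G=P\times A\subset GL(V)$. Suppose that one of the following holds:
\begin{enumerate}
\item $G$ is cyclic of prime power order;
\item $G$ is elementary abelian of order invertible in $F$;
\item the regular representation $FG$ is a direct summand of $V$.
\end{enumerate}
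Then $\gamma(V)=2n-\dim V^G-c(G)$.
\end{theoremb}

In particular
$$\gamma(FG)=2|G|-1-c(G),$$
so exactly $2m-1-\omega(m)$ polynomials are needed to separate the vectors of $\mathbb{C}^m$ up to a cyclic shift. In (1) and (2) the representation is arbitrary, and in (1) the prime may equal $p$.

Some hypothesis on $V$ is needed. For the cyclic group of order $6$ acting by scalars on $\mathbb{C}^2$ the formula would give $2$, whereas $\gamma=3$. With no hypothesis on $V$ we obtain a sharp bound.

\begin{theorema}
Let $G=P\times A\subset GL(V)$ and let $L\subset V$ be a $G$-stable line. Then
$$\gamma(V)\le n+\dim (V/L)-\dim (V/L)^G.$$
Hence $\gamma(V)\le 2n-1$, and $\gamma(V)\le 2n-2$ if $G$ is a $p$-group. The first of these bounds is attained for every $n\ge1$, and the second, when $p>0$, for every $n\ge2$.
\end{theorema}

We do not determine $\gamma(V)$ for the other representations of these groups, although Corollary \ref{C3-1} does so for $p$-groups up to an error of $\log_p|G|$. We say nothing about other groups.

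The method comes from Braun's work on polynomial rings of invariants of $p$-groups \cite{Br}. He triangulates the action and cuts by a chain of invariant hypersurfaces. On each section he handles the inertia group with $p$-polynomials, and he then lifts the resulting invariants back to $V$. Chen \cite{Ch} recently used the same chain to prove the Shank--Wehlau conjecture. In both papers the lifting needs a strong hypothesis on $F[V]^G$, since generators have to be lifted. For separation it is enough to lift a $p$-power of an invariant, and this is always possible. So the method applies to every representation, at the cost of one extra invariant for each section in the chain (Proposition \ref{P2-4}).

The lifts are combined by summing along diagonals. This is the ``triangle trick'' of \cite{D1} and \cite{DJ}, and a similar summation appears in \cite{SV}. Invariants of $p$-groups were built one coordinate at a time in \cite{CC} and \cite{Se}. The main new step is the construction of a short chain (Theorem \ref{T2-5}). The matching lower bound applies the local cohomology method of \cite{DJ} to the coset poset of $G$ \cite{Bro}.

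Section \ref{SEC-2} ends with two explicit examples. The appendix gives a direct construction for cyclic shifts, which may be read first.

\begin{convention}
A function $f$ has weight $\chi\in\hat A:=\Hom(A,F^*)$ if $f(av)=\chi(a)f(v)$ for all $a\in A$. Varieties are reduced.
\end{convention}

\begin{warning}
The separating invariants we construct are in general not homogeneous, and we make no claim about their degrees.
\end{warning}

\section{\bf Theorem B}\label{SEC-2}

\begin{notation}
Let $G=P\times A$. Call a basis $e_1,\dots,e_n$ of $V$, with dual basis $x_1,\dots,x_n$, \emph{triangulating} if each $x_j$ has a weight $\chi_j$ and
\begin{equation}\label{eq:tri}
x_j\circ g-x_j\in\Span\{x_i\mid i<j,\ \chi_i=\chi_j\}\qquad\text{for all }g\in P.
\end{equation}
Such bases exist, because $P$ acts unipotently on each weight space of $A$. Any linearly independent eigenvectors of $A$ in $V^P$ may be taken as the last members of one.

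For $0\le j\le n$ set $V_j:=V/\Span\{e_{j+1},\dots,e_n\}$, with projection $\pi_j$. This is a $G$-module with coordinates $x_1,\dots,x_j$. We identify $V_j$ with $V_{j-1}\times F$ by means of $x_j$. The stabilizers of a point $v\in V_j$ in $P$ and in $A$ are written $P_v$ and $A_v$. The characters trivial on $A_v$ form the group generated by the $\chi_i$ with $x_i(v)\ne0$.
\end{notation}

The following standard fact takes the place of \cite[Prop.~2.13]{Br}.

\begin{Lemma}\label{L2-1}
Let $Z\subset V_j$ be closed and $G$-stable, and let $f\in F[Z]^G$. Then $f^{|P|}$ is the restriction of an element of $F[V_j]^G$.
\end{Lemma}

\pf Extend $f$ to a polynomial $\tilde f$, and average $\prod_{g\in P}\tilde f\circ g$ over $A$. $\Box$

\begin{Definition}\label{D2-2}
A \emph{chain of length $t$} on $V_j$ is a partition of $V_j$ into finitely many $G$-stable sets, called \emph{cells}, each with a \emph{depth} $\delta(W)\in\{0,\dots,t\}$. We require that for every cell $W$ there is $\theta_W\in F[V_j]$ which has no zero on $W$, and which vanishes on every other cell of depth at least $\delta(W)$. We write $\delta(v)$ for the depth of the cell containing $v$.

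For $j<n$, a cell $W\subset V_j$ is \emph{uniform} if:
\begin{enumerate}
\item[(U1)] $P_v$ is locally constant on $W$, and
\item[(U2)] $a:=|\chi_{j+1}(A_v)|$ is the same for all $v\in W$, and there is a $P$-invariant regular function on $W$ of weight $\chi_{j+1}^{-a|P|}$ that has no zero.
\end{enumerate}
\end{Definition}

We may and do assume that $\theta_W$ is invariant, by replacing it with $\prod_{g\in G}\theta_W\circ g$. Set $Z_e:=\{v\mid\delta(v)\ge e\}$. Then $Z_0=V_j$, and $Z_{e+1}$ is the section of $Z_e$ by the invariant hypersurface $\sum_{\delta(W)=e}\theta_W=0$. In particular each $Z_e$ is closed. A cell $W$ of depth $e$ is the principal open subset $\{\theta_W\ne0\}$ of $Z_e$, so it is an affine variety.

The next result is a version, over a cell, of the $p$-polynomial construction of \cite[Prop.~2.7]{Br}.

\begin{Lemma}\label{L2-3}
Let $W\subset V_{j-1}$ be a uniform cell. Then there is $f\in F[W\times F]^G$ with the following property: if $f(v,y)=f(v,y')$, then $(v,y)$ and $(v,y')$ lie in the same orbit.
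\end{Lemma}

\pf For $g\in P$ write $g(v,y)=(gv,y+\tau_g(v))$. The map $h\mapsto\tau_h(v)$ is a homomorphism $P_v\to F$. Let $\Gamma_v$ be its image, and set
$$\Pi(v,y):=\prod_{h\in P_v}(y+\tau_h(v))^{[P:P_v]}=\prod_{\eta\in\Gamma_v}(y+\eta)^{|P|/|\Gamma_v|}.$$
By (U1) this is a regular function on $W\times F$. It is additive in $y$, with kernel $\Gamma_v$.

For $\alpha\in A$ we have $\Gamma_{\alpha v}=\chi_j(\alpha)\Gamma_v$, so $\Pi$ has weight $\chi_j^{|P|}$. For $g\in P$ we have $\tau_{ghg^{-1}}(gv)=\tau_h(v)$ for all $h\in P_v$. Hence $\Gamma_{gv}=\Gamma_v$ and
\begin{equation}\label{eq:Pi}
\Pi(g(v,y))=\Pi(v,y)+\Pi(v,\tau_g(v)).
\end{equation}

Given $\beta\in F[W]$, the function $v\mapsto\sum_{w\in Pv}\beta(w)$ is regular by (U1), and it is $P$-invariant. These functions form an ideal of $F[W]^P$. They have no common zero, since $\beta$ can be prescribed on a finite orbit. So we can choose $\beta$ with $\sum_{w\in Pv}\beta(w)=1$ for all $v\in W$. Set
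$$z(v,y):=\sum_{gP_v\in P/P_v}\beta(gv)\,\Pi(g(v,y)).$$
The terms do not depend on the coset representatives, because $\Pi(v,\cdot)$ vanishes on $\Gamma_v$. The function $z$ is regular and $P$-invariant, and $z-\Pi\in F[W]$ by \eqref{eq:Pi}. Replace $z$ by its component of weight $\chi_j^{|P|}$, which has the same properties. Then the fibres of $z(v,\cdot)$ are the $P_v$-orbits on the line $\{v\}\times F$.

Let $a$ be the integer and $u$ the function given by (U2). Then $f:=uz^a$ is $G$-invariant. Suppose $f(v,y)=f(v,y')$. Then $z(v,y')=\zeta z(v,y)$ for some $\zeta$ with $\zeta^a=1$. Since $|P|$ is prime to $|A|$, the group $\chi_j^{|P|}(A_v)$ has order $a$, so $\zeta=\chi_j^{|P|}(\alpha)$ for some $\alpha\in A_v$. Thus $z$ takes the same value at $(v,y')$ and at $\alpha(v,y)$, and these two points lie in one $P_v$-orbit. $\Box$

\begin{Proposition}\label{P2-4}
Suppose that each of $V_0,\dots,V_{n-1}$ has a chain of length $t$ with uniform cells, and that
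\begin{equation}\label{eq:mono}
\delta(\pi_0v)\le\delta(\pi_1v)\le\dots\le\delta(\pi_{n-1}v)\qquad\text{for all }v\in V.
\end{equation}
Then $\gamma(V)\le n+t$.
\end{Proposition}

\pf Fix $1\le j\le n$ and $0\le e\le t$, and consider the section $Z_e\subset V_{j-1}$. For each cell $W\subset V_{j-1}$ of depth $e$ let $f_W$ be given by Lemma \ref{L2-3}. If $M$ is large, then $\theta_W^Mf_W$, extended by zero, is an invariant regular function on $Z_e\times F$. Add these functions over all cells of depth $e$, and apply Lemma \ref{L2-1} to the sum. Since $y\mapsto y^{|P|}$ is injective on $F$, we obtain $E_{j,e}\in F[V_j]^G\subset F[V]^G$ such that:
\begin{enumerate}
\item[(a)] $E_{j,e}(v)=0$ whenever $\delta(\pi_{j-1}v)>e$;
\item[(b)] if $\pi_{j-1}v=\pi_{j-1}v'$ has depth $e$ and $E_{j,e}(v)=E_{j,e}(v')$, then $\pi_jv$ and $\pi_jv'$ lie in the same orbit.
\end{enumerate}
Set
$$\Psi_h:=\sum_{j+e=h}E_{j,e},\qquad h=1,\dots,n+t.$$
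Suppose that every $\Psi_h$ takes the same value at $v$ and at $v'$. We show by induction on $j$ that $\pi_jv$ and $\pi_jv'$ lie in the same orbit. This is clear for $j=0$.

Let $j\ge1$. After replacing $v'$ by a translate we may assume that $\pi_{j-1}v=\pi_{j-1}v'$. Let $e$ be the depth of this point, and consider the terms $E_{j',e'}$ of $\Psi_{j+e}$. Those with $j'<j$ involve only $x_1,\dots,x_{j-1}$, so they agree at $v$ and $v'$. Those with $j'>j$ have $e'<e$, so they vanish at both points by \eqref{eq:mono} and (a). Therefore $E_{j,e}(v)=E_{j,e}(v')$, and (b) completes the induction. $\Box$

\medskip
It remains to build short chains. For an integer $b\ge0$ and $0\le j<n$, let $\mathcal A_j$ be the following finite set of linear forms on $V_j$:
$$\{x_i\circ g-x_i\circ h\mid i\le j;\ g,h\in P\}\ \cup\ \{x_i\circ g\mid i\le\min(j,b);\ \chi_i\ne1;\ g\in P\}.$$
The group $P$ permutes $\mathcal A_j$, and each member of $\mathcal A_j$ has a weight.

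\begin{Theorem}\label{T2-5}
Let $e_1,\dots,e_n$ be a triangulating basis. Let $T=\{b+1,\dots,b+s\}$, where $b,s\ge0$ and $b+s\in\{n-1,n\}$, and set $\Sigma:=\langle\chi_i\mid i\in T\rangle$. Suppose:
\begin{enumerate}
\item $e_i\in V^P$ for $i>b$, and $\chi_i$ has prime order $q_i$ for $i\in T$;
\item if $s>0$ and $n\notin T$, then $\chi_n=1$;
\item if $K$ is generated by some of $\chi_1,\dots,\chi_b$, then $K\cap\Sigma$ is generated by those $\chi_i$, $i\in T$, that lie in $K$.
\end{enumerate}
Then $\gamma(V)\le n+\dim\Span\mathcal A_{n-1}+s-\ell(\Sigma)$.
\end{Theorem}

\pf Let $R_T$ be the group of relations among the characters indexed by $T$, that is, the kernel of
$$\bigoplus_{i\in T}\mathbb Z/q_i\longrightarrow\Sigma,\qquad (m_i)\longmapsto\prod\chi_i^{m_i}.$$
Then $\ell(R_T)=s-\ell(\Sigma)$. We verify the hypotheses of Proposition \ref{P2-4} with $t:=\dim\Span\mathcal A_{n-1}+\ell(R_T)$.

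\step{1}{The cells and their depths.}

Fix $0\le j<n$. For $v\in V_j$ set
\begin{align*}
\Lambda(v)&:=\{\lambda\in\mathcal A_j\mid\lambda(v)=0\},\\
K(v)&:=\langle\chi_i\mid i\le\min(j,b),\ x_i(v)\ne0\rangle,\\
S(v)&:=\{i\in T\mid i>j,\text{ or }x_i(v)\ne0,\text{ or }\chi_i\in K(v)\},\\
R(v)&:=\{(m_i)\in R_T\mid m_i=0\text{ for all }i\notin S(v)\},\\
\delta(v)&:=\dim\Span\Lambda(v)+\ell(R_T/R(v)).
\end{align*}
Thus $0\le\delta(v)\le t$. The set $\Lambda(v)$ determines both $P_v$ and $K(v)$. Moreover $\Lambda(w)\subseteq\Lambda(v)$ implies $K(w)\supseteq K(v)$.

All these data are unchanged when $v$ is moved by $A$, and $P$ moves $\Lambda(v)$ within its orbit of subsets of $\mathcal A_j$. The group $K(v)$ is the annihilator of the stabilizer in $A$ of the image of $v$ in $V_{\min(j,b)}$. It is therefore unchanged by $P$.

By hypothesis (1) and \eqref{eq:tri}, for $g\in P$ the form $x_i\circ g-x_i$ is a combination of those $x_l$ with $l\le b$ and $\chi_l=\chi_i$. Hence
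\begin{equation}\label{eq:fix}
x_i(gv)=x_i(v)\qquad\text{if }g\in P,\ i\in T,\ i\le j,\ \chi_i\notin K(v).
\end{equation}
So $S(v)$ and $R(v)$ are unchanged by $P$ as well.

Put $v$ and $w$ in the same cell if $R(v)=R(w)$ and $\Lambda(v)$, $\Lambda(w)$ are conjugate under $P$. The cells are $G$-stable, and $\delta$ is constant on each.

\step{2}{The depth satisfies \eqref{eq:mono}.}

Let $v\in V_{j+1}$, with $j+1<n$, and let $\bar v$ be its image in $V_j$. Then $\Lambda(\bar v)\subseteq\Lambda(v)$. Also $S(\bar v)\supseteq S(v)$: both sets equal $T$ if $j<b$, and $K(\bar v)=K(v)$ if $j\ge b$. Hence $\delta(\bar v)\le\delta(v)$.

\step{3}{The cells form a chain.}

Fix $v\in V_j$ and write $\Lambda,K,R$ for $\Lambda(v),K(v),R(v)$. Let $C\subseteq S(v)$ be the union of the supports of the elements of $R$. Set $C':=\{i\in C\mid i\le j,\ \chi_i\notin K\}$ and
$$\theta_{\Lambda,R}:=\prod_{\lambda\in\mathcal A_j\setminus\Lambda}\lambda\ \cdot\prod_{i\in C'}x_i.$$
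This polynomial is non-zero at every $w$ with $\Lambda(w)=\Lambda$ and $R(w)=R$.

Conversely, suppose $\theta_{\Lambda,R}(w)\ne0$. Then $\Lambda(w)\subseteq\Lambda$, so $K(w)\supseteq K$. Each $i\in C$ now satisfies $i>j$, or $\chi_i\in K(w)$, or $x_i(w)\ne0$. Thus $C\subseteq S(w)$, and so $R\subseteq R(w)$. It follows that $\delta(w)\le\delta(v)$. If equality holds, then $R(w)=R$ and $\Span\Lambda(w)=\Span\Lambda$. The latter shows that $\Lambda$ vanishes at $w$, so $\Lambda(w)=\Lambda$.

Let $W$ be the cell of $v$, and let $\theta_W$ be the sum of the $\theta_{\Lambda',R}$ over the distinct $P$-conjugates $\Lambda'$ of $\Lambda$. At a point of $W$ exactly one term is non-zero. At any other point of depth at least $\delta(v)$ all terms vanish. This is the condition of Definition \ref{D2-2}.

\step{4}{The cells are uniform.}

Keep the notation of Step 3. The conjugates $\Lambda'$ of $\Lambda$ have the same cardinality. So the points $w\in W$ with $\Lambda(w)=\Lambda'$ are those at which $\Lambda'$ vanishes. These sets partition $W$ into finitely many closed pieces, and $P_w$ is constant on each. This proves (U1).

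For (U2) set $K_W:=\langle K,\chi_i\mid i\in C'\rangle$, which depends only on $W$. We claim that every element of $K_W$ is the weight of a $P$-invariant regular function without zeros on $W$.

Consider the norms $N_i:=\prod_{g\in P}x_i\circ g$, of weight $\chi_i^{|P|}$. If $i\in C'$, then $N_i$ has no zero on $W$, by \eqref{eq:fix}. Next let $\chi\ne1$ be one of the defining generators of $K$, and let $i$ be the least index with $\chi_i=\chi$ and $x_i(v)\ne0$. This index depends only on $\Lambda$. By \eqref{eq:tri} we have $N_i(w)=x_i(w)^{|P|}\ne0$ whenever $\Lambda(w)=\Lambda$. Since $N_i$ is $P$-invariant, it has no zero on $W$. Raising to the power $|P|$ is an automorphism of $K_W$, so the weights of these norms generate $K_W$. The claim follows.

In particular $K_W$ is trivial on $A_v$. Since $v$ is an arbitrary point of $W$, (U2) will follow once we show that the order of $\chi_{j+1}$ modulo $K_W$ equals $|\chi_{j+1}(A_v)|$.

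\textbf{Case 1:} $j\le b$. Here $K_W=K$ is the full annihilator of $A_v$, and the assertion is clear.

\textbf{Case 2:} $j>b$ and $j+1\notin T$. Here $j+1=n$ and $s>0$, so $\chi_{j+1}=1$ by hypothesis (2).

\textbf{Case 3:} $j>b$ and $j+1\in T$. Here $\chi_{j+1}$ has prime order. So it is enough to show that if $\chi_{j+1}$ is trivial on $A_v$, then it lies in $K_W$. We may assume that $\chi_{j+1}\notin K$. Write
$$\chi_{j+1}=\kappa\prod_{i\in I}\chi_i^{m_i},\qquad \kappa\in K,\qquad I=\{i\in T\mid i\le j,\ x_i(v)\ne0\}.$$
Then $\kappa\in K\cap\Sigma$. By hypothesis (3), $\kappa$ is a product of characters $\chi_i\in K$ with $i\in T$. Their indices lie in $S(v)$ and differ from $j+1$. Substituting, we obtain a relation supported in $S(v)$, that is, an element of $R$, in which $\chi_{j+1}$ has exponent $-1$. Every other index $i$ in its support lies in $C$ and satisfies $i\le j$ or $\chi_i\in K$. Hence $\chi_{j+1}\in K_W$.

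Proposition \ref{P2-4} now gives the result. $\Box$

\medskip
For the lower bound we use the following theorem, which holds in every characteristic.

\begin{Theorem}\label{T2-6}
\textup{(\cite[Cor.~1.3]{AGZ}; see \cite[Thm.~3.3]{DJ})}. Let $X\subset F^N$ be a finite union of linear subspaces, with ideal $I$. Let $\mathcal P$ be the set of intersections of its components, ordered by inclusion, and let $Y\in\mathcal P$. If $\tilde H_i(\mathcal P_{>Y};F)\ne0$, then the local cohomology module $H^{\codim Y-i-1}_I(F[x_1,\dots,x_N])$ is non-zero. Consequently $X$ is not the zero set of fewer than $\codim Y-i-1$ polynomials.
\end{Theorem}

Let $\mathcal C$ be the poset of all cosets $gH$, where $H\ne G$ is the pointwise stabilizer of a subspace of $V$. The next lemma is implicit in \cite[\S3 and Example 4.6]{DJ}.

\begin{Lemma}\label{L2-7}
If $\tilde H_i(\mathcal C;F)\ne0$, then $\gamma(V)\ge 2n-\dim V^G-i-1$. In particular, if $|G|$ is a prime power, then $\gamma(V)\ge2n-\dim V^G-\ell(G)$.
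\end{Lemma}

\pf Let $X\subset V\times V$ be the union of the graphs of the elements of $G$. If $f_1,\dots,f_N$ is a separating set, then $X$ is the zero set of the $N$ polynomials $f_k(v)-f_k(v')$. The intersections of graphs are the subspaces $\{(v,gv)\mid v\in V^H\}$, with $H$ a pointwise stabilizer. Such a subspace lies in the graph of $g'$ exactly when $g'\in gH$. The smallest one is the diagonal copy $Y$ of $V^G$, of codimension $2n-\dim V^G$. So $\mathcal P_{>Y}$ is the opposite of the poset $\mathcal C$, and Theorem \ref{T2-6} gives the first assertion.

Suppose $|G|$ is a power of a prime $q$. Left multiplication by $G$ fixes no element of $\mathcal C$, and hence no non-empty chain. So the reduced Euler characteristic of $\mathcal C$ is $-1$ modulo $q$, and $\mathcal C$ is not acyclic over $F$. Its dimension is at most $\ell(G)-1$, which gives the second assertion. $\Box$

\bigskip
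\noindent\underline{\textbf{The proof of Theorem B:}}

\smallskip
Set $r:=n-\dim V^G$. We must show that $\gamma(V)=n+r-c(G)$.

\textbf{Case 1:} \emph{$G$ is cyclic of prime power order.} Here $c(G)=1$. If $G=P$, let $L$ be the fixed line of a Jordan block of size at least $2$. If $G=A$, let $L$ be a stable line that is not fixed. In both cases $(V/L)^G$ has codimension $r-1$ in $V/L$. So $\gamma(V)\le n+r-1$ by Theorem A, which is deduced from Theorem \ref{T2-5} in Section \ref{SEC-3}.

Every proper subgroup of $G$ lies in $\Phi(G)$. So $gH\mapsto g\Phi(G)$ is a map from $\mathcal C$ onto $G/\Phi(G)$ that is constant on connected components. Thus $\tilde H_0(\mathcal C;F)\ne0$, and $\gamma(V)\ge n+r-1$ by Lemma \ref{L2-7}.

\textbf{Case 2:} \emph{$G=A$ is elementary abelian.} Take an eigenbasis that begins with a basis of $V^G$, and set $b=n-r$ and $s=r$. The hypotheses of Theorem \ref{T2-5} hold, and $\mathcal A_{n-1}$ spans zero. The action is faithful, so $\Sigma=\hat A$. Hence $\gamma(V)\le n+r-\ell(G)$. Lemma \ref{L2-7} gives the opposite inequality, and $\ell(G)=c(G)$.

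\textbf{Case 3:} \emph{$V=FG\oplus V'$.} Let $e_n:=\sum_{g\in G}g\in FG$. Let $s$ be the number of characters of $A$ of prime order, and set $b=n-1-s$. Let $e_{b+1},\dots,e_{n-1}$ be the vectors $\sum_{g\in G}\chi(g)^{-1}g\in FG$, where $\chi$ runs over these characters, extended trivially to $P$. Complete these vectors to a triangulating basis.

Hypotheses (1) and (2) of Theorem \ref{T2-5} are clear. The group $\Sigma$ has squarefree exponent, so each of its subgroups is generated by elements of prime order. This gives (3). Moreover $\ell(\Sigma)=c(A)$.

Since $H^1(G,FG)=0$, we have $(FG/Fe_n)^G\cong H^1(G,F)=\Hom(G,F)$, a space of dimension $c(P)$. So $V_{n-1}^G$ has codimension $r-c(P)$ in $V_{n-1}$. The forms in $\mathcal A_{n-1}$ vanish on the direct sum $V_{n-1}^G\oplus\Span\{e_i\mid i\in T\}$. Therefore $\dim\Span\mathcal A_{n-1}\le r-c(P)-s$, and Theorem \ref{T2-5} gives
$$\gamma(V)\le n+r-c(P)-c(A)=n+r-c(G).$$

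For the lower bound, note that every subgroup $H$ is the stabilizer of $\sum_{h\in H}h\in FG$. So $\mathcal C$ is the poset of all proper cosets in $G$. Its homotopy type is known \cite{Bro}, and we recall the part that we need.

If $H$ is a proper subgroup, then so is $H\Phi(G)$. Hence $gH\mapsto gH\Phi(G)$ is a closure operator on $\mathcal C$, and $\mathcal C$ is homotopy equivalent to the poset of proper cosets in
$$\bar G:=G/\Phi(G)\cong\prod_q(\mathbb Z/q)^{c_q}.$$
This poset has dimension $c(G)-1$. In terms of the M\"obius function $\mu$ of the subgroup lattice, its reduced Euler characteristic is
$$-\sum_{H\le\bar G}\mu(H,\bar G)\,[\bar G:H]=-\prod_q\prod_{k=1}^{c_q}(1-q^k)\ne0.$$
So $\tilde H_i(\mathcal C;F)\ne0$ for some $i\le c(G)-1$, and Lemma \ref{L2-7} gives $\gamma(V)\ge n+r-c(G)$. $\Box$

\medskip
In small cases a minimal separating set can be written down. The two below are simplified forms of the construction above.

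\begin{Example}\label{EX2-1}
Let $p=2$, and let $G=\langle\sigma,\tau\rangle$ be the Klein four group. Its regular representation has coordinates on which it acts by
\begin{align*}
\sigma&:(x_1,x_2,x_3,x_4)\mapsto(x_1,\ x_2+x_1,\ x_3,\ x_4+x_3),\\
\tau&:(x_1,x_2,x_3,x_4)\mapsto(x_1,\ x_2,\ x_3+x_1,\ x_4+x_2).
\end{align*}
Theorem B gives $\gamma=5$. A separating set is
$$x_1,\qquad x_2^2+x_1x_2,\qquad x_3^2+x_1x_3,\qquad x_1x_4+x_2x_3,\qquad \prod_{g\in G}x_4\circ g.$$
The first three determine $(x_1,x_2,x_3)$ up to $G$. Off the hyperplane $x_1=0$ the fourth then determines $x_4$. On this hyperplane $G$ moves only $x_4$, and the fifth separates its orbits.
\end{Example}

\begin{Example}\label{EX2-2}
Let $G$ be cyclic of order $6$, acting on $\mathbb C^6$ by shifts. Let $z_0,\dots,z_5$ be the Fourier coordinates, so that a generator multiplies $z_k$ by $e^{2\pi ik/6}$. Theorem B gives $\gamma=9$. A separating set is
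\begin{gather*}
z_0,\qquad z_1^6,\qquad z_1z_5,\qquad z_5^6+z_1^4z_2,\qquad z_5^2z_2+z_1^2z_4,\\
z_2^3+z_5^4z_4+z_1^3z_3,\qquad z_2z_4+z_5^3z_3,\qquad z_4^3,\qquad z_3^2.
\end{gather*}
If $z_1\ne0$, the second member determines $z_1$ up to $G$, and the next four give $z_5,z_2,z_4,z_3$ in turn. If $z_1=0$ and $z_5\ne0$, the fourth member determines $z_5$ up to $G$, and the next three give $z_2,z_4,z_3$. On the section $z_1=z_5=0$ the last four members are $z_2^3,z_2z_4,z_4^3,z_3^2$, and with $z_0$ they generate the invariants of that section.
\end{Example}

\section{\bf Theorem A}\label{SEC-3}

\noindent\underline{\textbf{The proof of Theorem A:}}

\smallskip
The stable line $L$ is fixed by $P$, so there is a triangulating basis with $L=Fe_n$. Apply Theorem \ref{T2-5} with $b=n-1$ and $s=0$, for which its hypotheses hold trivially. The common zero set of $\mathcal A_{n-1}$ in $V_{n-1}=V/L$ is $(V/L)^G$. Therefore
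$$\gamma(V)\le n+\dim(V/L)-\dim(V/L)^G\le2n-1.$$
If $G$ is a non-trivial $p$-group, then $n\ge2$ and $(V/L)^G\ne0$. So $\gamma(V)\le2n-2$.

By Theorem B(1), the first bound is attained by a group of scalars of prime order. The second is attained by the cyclic $p$-group generated by a unipotent Jordan block of size $n$. $\Box$

\medskip
For an arbitrary representation of a $p$-group, the upper and lower bounds differ by an amount that does not depend on $V$.

\begin{Corollary}\label{C3-1}
Let $G\subset GL(V)$ be a finite $p$-group. Then
$$2n-\dim V^G-\log_p|G|\ \le\ \gamma(V)\ \le\ 2n-\dim V^G.$$
\end{Corollary}

\pf The lower bound is Lemma \ref{L2-7}. For the upper bound apply Theorem A to a line $L\subseteq V^G$, and use $\dim(V/L)^G\ge\dim V^G-1$. $\Box$

\section{\bf Appendix}

For cyclic shifts the sections are unions of coordinate subspaces, and the lifts are sums of monomials. We give the upper bound in this case directly.

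\smallskip
\noindent\underline{The upper bound for $V=FG$, with $G$ cyclic of order $m$ invertible in $F$}

\smallskip
Set $t:=m-1-\omega(m)$. Choose coordinates $x_1,\dots,x_m$ whose weights $\chi_1,\dots,\chi_m$ are the characters of $G$. Order them so that $\chi_m=1$ and the orders of $\chi_{t+1},\dots,\chi_{m-1}$ are the distinct primes dividing $m$.

For $1\le j\le m-1$ put $j^*:=\min(j-1,t)$. For $I\subseteq\{1,\dots,j^*\}$ let $a$ be the order of $\chi_j$ modulo $\langle\chi_i\mid i\in I\rangle$, and choose an invariant monomial
$$M_{j,I}=x_j^a\prod_{i\in I}x_i^{k_i}\qquad\text{with all }k_i\ge1.$$
Let $\Psi_h$ be the sum of the $M_{j,I}$ with $j+j^*-|I|=h$. We claim that the $2m-1-\omega(m)$ invariants $x_m,\Psi_1,\dots,\Psi_{m-1+t}$ separate the orbits.

Suppose that they agree at $v$ and $v'$, and that $v$ and $v'$ have the same first $j-1$ coordinates, where $j\le m-1$. Let $I$ be the set of $i\le j^*$ with $x_i(v)\ne0$, and put $e:=j^*-|I|$. In $\Psi_{j+e}$ the terms $M_{j',I'}$ with $j'<j$ agree at the two points. If $j'\ge j$, then $I'$ omits $e-(j'-j)$ of the indices $1,\dots,(j')^*$. So unless $(j',I')=(j,I)$, the set $I'$ contains one of the $e$ indices $i\le j^*$ with $x_i(v)=0$, and the term vanishes at both points. Hence $x_j(v)^a=x_j(v')^a$.

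The stabilizer of the first $j-1$ coordinates acts on $x_j$ through the full group of $a$-th roots of unity. This is clear for $j\le t+1$. For larger $j$ it holds because the orders of $\chi_{t+1},\dots,\chi_{j-1}$ are prime to the order of $\chi_j$. So we can move $v'$ until the first $j$ coordinates agree, and the claim follows by induction.

\begin{thebibliography}{AGZ}

\bibitem[AGZ]{AGZ} J. \`Alvarez Montaner, R. Garc\'ia L\'opez and S. Zarzuela Armengou, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. 174 (2003), 35--56.

\bibitem[Br]{Br} A. Braun, \emph{$p$-Groups and the polynomial ring of invariants question}, arXiv preprint, November 2020.

\bibitem[Bro]{Bro} K. S. Brown, \emph{The coset poset and probabilistic zeta function of a finite group}, J. Algebra 225 (2000), 989--1012.

\bibitem[CCC]{CCC} J. Cahill, A. Contreras and A. Contreras-Hip, \emph{Complete set of translation invariant measurements with Lipschitz bounds}, Appl. Comput. Harmon. Anal. 49 (2020), 521--539.

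\bibitem[CC]{CC} H. E. A. Campbell and J. Chuai, \emph{Invariant fields and localized invariant rings of $p$-groups}, Q. J. Math. 58 (2007), 151--157.

\bibitem[Ch]{Ch} Y. Chen, \emph{The Kemper--Malle conjecture and isolated linear quotient singularities}, arXiv:2610.29849.

\bibitem[DK]{DK} H. Derksen and G. Kemper, \emph{Computational Invariant Theory}, second edition, Springer, 2015.

\bibitem[D1]{D1} E. Dufresne, \emph{Separating invariants}, Ph.D. thesis, Queen's University, 2008.

\bibitem[D2]{D2} E. Dufresne, \emph{Separating invariants and finite reflection groups}, Adv. Math. 221 (2009), 1979--1989.

\bibitem[DJ]{DJ} E. Dufresne and J. Jeffries, \emph{Separating invariants and local cohomology}, Adv. Math. 270 (2015), 565--581. Numbering as in arXiv:1309.6012.

\bibitem[Re]{Re} F. Reimers, \emph{Separating invariants of finite groups}, arXiv:1704.04080.

\bibitem[SZZ]{SZZ} B. Schefler, K. Zhao and Q. Zhong, \emph{On separating sets of polynomial invariants of finite abelian group actions}, arXiv:2509.16097.

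\bibitem[SV]{SV} T. Schmitt and W. Vogel, \emph{Note on set-theoretic intersections of subvarieties of projective space}, Math. Ann. 245 (1979), 247--253.

\bibitem[Se]{Se} M. Sezer, \emph{Constructing modular separating invariants}, J. Algebra 322 (2009), 4099--4104.

\end{thebibliography}

\end{document}
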